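# A short proof of convergence in the two-temperature problem for harmonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorem A of Dudnikova, Komech and Mauser says that a harmonic crystal with mixing two-temperature initial data converges to a Gaussian stationary state. We give a short proof that uses no stationary phase, singular integrals, block decomposition or fourth moments. It also removes the hypothesis on the Hessians of the dispersion relations. The original proof tacitly uses uniform integrability of the initial energy density. We state this hypothesis explicitly, in a weak form, and show that the theorem is false without it.

## 1. Setting and result

Let $d,n\ge1$ and $\alpha<-d/2$. Let $\mathcal H_\alpha$ be the Hilbert space of maps $Y:\mathbb Z^d\to\mathbb R^{2n}$ with $\|Y\|_\alpha^2=\sum_x(1+|x|^2)^\alpha|Y(x)|^2<\infty$. The crystal evolves by
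$$\ddot u(x,t)=-\sum_yV(x-y)u(y,t),\qquad u(x,t)\in\mathbb R^n .$$
Put $Y(t)=(u,\dot u)$. The initial state $Y_0\in\mathcal H_\alpha$ is random, $\mu_t$ is the law of $Y(t)$, and $Q_t(x,y)=E[Y(x,t)Y(y,t)^T]$.

We write $\hat f(\theta)=\sum_xf(x)e^{ix\cdot\theta}$ and $\partial_d=\partial/\partial\theta_d$. Integrals over the torus $\mathbb T^d$ use normalized Lebesgue measure.

### Hypotheses on the crystal

The labels follow [DKM].

- **E1–E3.** $V$ is real and decays exponentially, $V(-x)=V(x)^T$, and $\hat V\ge0$.
- **E6.** $\|\hat V^{-1}\|\in L^1(\mathbb T^d)$. This is automatic if $\det\hat V$ has no zeros.

Let $\Omega=\hat V^{1/2}$. By Lemma 1 below, its distinct eigenvalues $\omega_\sigma$ and their spectral projections $\Pi_\sigma$ are real-analytic on an open set $O$ of full measure. As in [DKM], the next two conditions concern local analytic branches.

- **E4\*.** No $\partial_d\omega_\sigma$ vanishes identically on a ball in $O$.
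- **E5.** For $\sigma\ne\tau$, neither of $\omega_\sigma\pm\omega_\tau$ is a nonzero constant on a ball in $O$.

Condition E4 of [DKM] says that the Hessian determinant of no branch vanishes identically. It implies E4\*, because $\partial_d\omega_\sigma\equiv0$ would give the Hessian a zero row.

### Hypotheses on the initial state

Let $\mathcal F_A$ be the $\sigma$-algebra generated by $Y_0(x)$, $x\in A$. Let $\varphi(r)$ be the supremum of $|P(F\mid F')-P(F)|$ over $F\in\mathcal F_A$ and $F'\in\mathcal F_B$ with $P(F')>0$ and $\operatorname{dist}(A,B)\ge r$.

- **S0.** $EY_0(x)=0$.
- **S1.** $Q_0(y+z,y)$ depends only on $z$ and $y_d$, and tends to $q_\pm(z)$ as $y_d\to\pm\infty$. Here $q_\pm$ are the covariances of centered translation-invariant measures $\mu_\pm$.
- **S2.** $E|Y_0(x)|^2\le e_0$ for all $x$.
- **S3.** $\int_0^\infty r^{d-1}\varphi(r)^{1/2}\,dr<\infty$.

We also use uniform integrability far from the interface:

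- **UI.** $\eta(K):=\sup_{|x_d|>K}E\big[|Y_0(x)|^2;\ |Y_0(x)|>K\big]\to0$ as $K\to\infty$.

### The theorem

Let $n\times n$ matrices act diagonally on $\mathbb C^n\oplus\mathbb C^n$, and set
$$C=\begin{pmatrix}0&\Omega^{-1}\\-\Omega&0\end{pmatrix},\qquad M=\frac{\hat q_++\hat q_-}2,\qquad D=\frac{\hat q_+-\hat q_-}2 .$$
The limit covariance of [DKM] is given by
$$\hat q_\infty=\frac12\sum_\sigma\Pi_\sigma\Big[M+CMC^*+i\operatorname{sgn}(\partial_d\omega_\sigma)\,(CD-DC^*)\Big]\Pi_\sigma .\tag{1}$$

**Theorem.** *Assume E1–E3, E4\*, E5, E6 and S0–S3.*

*(a) The family $(\mu_t)$ is tight in $\mathcal H_\alpha$, and $Q_t(x,y)\to q_\infty(x-y)$ as $t\to\infty$.*

*(b) If UI holds, then $\mu_t$ converges weakly in $\mathcal H_\alpha$ to the centered Gaussian measure $\mu_\infty$ with covariance $q_\infty(x-y)$. This measure is invariant under translations and under the dynamics.*

These are all the conclusions of [DKM, Theorem A].

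**The role of UI.** This condition is missing from the printed hypotheses of Theorem A. It is used in [DKM, §9], where the proof is reduced to bounded data by a cutoff: the discarded part must have uniformly small variance. Section 7 gives data satisfying S0–S3 for which $\mu_t$ has no limit, so some such condition is unavoidable.

UI holds in the setting announced in the abstract and introduction of [DKM], where the distributions themselves approach $\mu_\pm$. Precisely, suppose that the law of $Y_0(x)$ tends to the one-site marginal of $\mu_\pm$ along every sequence with $x_d\to\pm\infty$. By S1 the second moments converge too. Hence $|Y_0(x)|^2$ is uniformly integrable along every such sequence [Bi, §5], which gives UI.

UI also holds if $\sup_xE|Y_0(x)|^{2+\delta}<\infty$ for some $\delta>0$. This covers every example in [DKM].

### Previous work and what is new

For $d=1$, results of this type are due to Spohn and Lebowitz [SL] and to Boldrighini, Pellegrinotti and Triolo [BPT]. Dudnikova, Komech and Spohn [DKS] treated translation-invariant covariances in all dimensions.

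The only proof of the general theorem that I know is that of [DKM]. Dudnikova [Du] later treated several reservoirs and obtained convergence of covariances under a first-derivative condition like E4\*. For convergence of measures she keeps the Hessian condition and refers to the technique of [DKM].

The present proof replaces that technique as follows.

| Step | In [DKM] | Here |
|---|---|---|
| Bad frequencies | Cut out, with partitions of unity and equicontinuity | No cutoff, since $L^2$ amplitudes suffice |
| Covariance | Even, odd and remainder parts, with principal-value asymptotics from [BPT] | Lemma 3 and Riemann–Lebesgue |
| Dispersion | Stationary phase and light-cone bounds | Lemma 3 again, with no rate |
| Gaussian limit | Rooms and corridors, truncation, fourth moments, Lindeberg's theorem | One differential inequality (Lemma 4) |

Besides the proof, the new results are part (b) without the Hessian condition and the counterexample.

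The two main lemmas rest on known ideas. Lemma 3 is the asymptotic-velocity principle of scattering theory, in the form familiar from quantum walks [GJS]. Aschbacher and Pillet [AP] used asymptotic velocities to identify steady states of the XY chain. Lemma 4 uses Stein's method in the form of Tikhomirov [T] and Bolthausen [Bo], with a telescoping step in the spirit of Dedecker [De]. Related central limit theorems appear in [PU, BT], and a quantum analogue of Gaussian relaxation appears in [CE]. None of these results is used below. We need only textbook facts, including the covariance inequality (5).

## 2. Decomposition into modes

A real-analytic function on a connected open set either vanishes identically or has a null zero set. We use this fact repeatedly.

**Lemma 1.** *There is an open set $O\subset\mathbb T^d$ of full measure on which $\Omega$ has a constant number of distinct eigenvalues $0<\omega_1<\dots<\omega_\nu$, and on which all $\omega_\sigma$ and $\Pi_\sigma$ are real-analytic.*

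*Proof.* The matrix $\hat V$ is Hermitian and real-analytic. Let $\nu$ be the largest number of distinct eigenvalues that it has at any point. The Gram determinant $\Gamma=\det(\operatorname{tr}\hat V^{k+l})_{0\le k,l<\nu}$ is nonzero exactly where $I,\hat V,\dots,\hat V^{\nu-1}$ are linearly independent, that is, where there are $\nu$ distinct eigenvalues. So $O=\{\Gamma\det\hat V\neq0\}$ has full measure, by analyticity and E6.

Given $\theta_0\in O$, surround the eigenvalues of $\hat V(\theta_0)$ by $\nu$ small disjoint circles. For $\theta$ near $\theta_0$, each circle encloses at least one distinct eigenvalue of $\hat V(\theta)$, hence exactly one. Therefore $\Pi_\sigma=\frac1{2\pi i}\oint(z-\hat V)^{-1}dz$ and $\omega_\sigma^2=\operatorname{tr}(\hat V\Pi_\sigma)/\operatorname{tr}\Pi_\sigma>0$ are analytic. ∎

A *mode* is a pair $j=(\sigma,\epsilon)$ with $\epsilon=\pm1$. Define
$$\lambda_j=\epsilon\omega_\sigma,\qquad v_j=\partial_d\lambda_j,\qquad P_j=\tfrac12(I+i\epsilon C)\Pi_\sigma .$$
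By E6, $\|P_j\|\in L^2(\mathbb T^d)$.

**Lemma 2.** *(i) Every level set of $v_j$ is null.*

*(ii) If $j\ne k$ and $h\in L^1(\mathbb T^d)$, then $\int e^{it(\lambda_j-\lambda_k)}h\to0$ as $t\to\infty$.*

*Proof.* (i) Otherwise $v_j$ equals a constant $c$ on a ball, say with center $\theta$. Then
$$s\mapsto\det\big(\hat V(\theta+se_d)-(\lambda_j(\theta)+cs)^2I\big)$$
vanishes for small $s$, hence for all real $s$. Since $\hat V$ is bounded, $c=0$. This contradicts E4\*.

(ii) The function $\lambda_j-\lambda_k$ has no zeros in $O$. It is not constant on any ball: use E5 if the two modes have different $\sigma$, and E4\* if it equals $\pm2\omega_\sigma$. So its gradient is nonzero almost everywhere. Near each point where the gradient is nonzero, the function is one of a system of local coordinates. Hence it maps the measure $h\,d\theta$ to an absolutely continuous measure on $\mathbb R$, and the Riemann–Lebesgue lemma applies. ∎

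The equation of motion is $\dot Y=\mathcal AY$, where $\mathcal A$ is convolution with an exponentially decaying kernel. Thus $\mathcal A$ and its transpose are bounded on every $\mathcal H_\beta$, and $Y(t)=e^{t\mathcal A}Y_0$. The symbol of $\mathcal A$ is $\Omega C$, and $C^2=-I$. So the symbol of $e^{t\mathcal A}$ is
$$\cos\Omega t+C\sin\Omega t=\sum_je^{-it\lambda_j}P_j .$$

Let $\Psi:\mathbb Z^d\to\mathbb R^{2n}$ have finite support, and put $\Phi_t=e^{t\mathcal A^T}\Psi\in\mathcal H_{-\alpha}\subset\ell^1$. Then
$$\langle Y(t),\Psi\rangle=\sum_x\Phi_t(x)\cdot Y_0(x),\qquad \hat\Phi_t=\sum_je^{it\lambda_j}a_j,\qquad a_j:=P_j^*\hat\Psi\in L^2.\tag{2}$$
In particular,
$$\|\Phi_t\|_2\le\sum_j\|a_j\|_2\quad\text{for all }t.\tag{3}$$

## 3. Where a wave goes

**Lemma 3.** *Let $a\in L^2(\mathbb T^d;\mathbb C^{2n})$ and $\hat w_t=e^{it\lambda_j}a$. As $t\to+\infty$:*

*(i) $\sup_{k\in\mathbb Z}\sum_{x_d=k}|w_t(x)|^2\to0$.*

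*(ii) If $\pm v_j>0$ almost everywhere on $\{a\ne0\}$, then $\sum_{\pm x_d\le N}|w_t(x)|^2\to0$ for every $N$.*

*Proof.* We may assume $\|a\|_2=1$. Choose a random site $x$ with probability $|w_t(x)|^2$, and let $X_t=x_d/t$. By Parseval's identity,
$$Ee^{isX_t}=\int e^{it[\lambda_j(\theta+se_d/t)-\lambda_j(\theta)]}\,a(\theta)^*a(\theta+se_d/t)\,d\theta\ \longrightarrow\ \int e^{isv_j}|a|^2\,d\theta .$$
The limit follows from continuity of translation in $L^2$ and dominated convergence.

By Lévy's continuity theorem, the law of $X_t$ converges to the law of $v_j$ under $|a|^2d\theta$. That law has no atoms, by Lemma 2(i), so the distribution functions converge uniformly. Hence the largest atom of $X_t$ tends to zero, which is (i). In case (ii),
$$P(\pm X_t\le N/t)\to\int_{\pm v_j\le0}|a|^2=0.\qquad∎$$

Applying (i) to each term of (2) gives
$$\sup_k\sum_{x_d=k}|\Phi_t(x)|^2\to0,\qquad\text{and in particular}\qquad\|\Phi_t\|_\infty\to0.\tag{4}$$

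## 4. Proof of part (a)

Put $\rho(r)=2\varphi(r)^{1/2}$ for $r>0$, and $\rho(0)=2$. This function is nonincreasing, so S3 gives $\sum_z\rho(|z|)<\infty$.

Let $X$ be real and $\mathcal F_A$-measurable, let $W$ be $\mathcal F_B$-measurable, and let $\operatorname{dist}(A,B)\ge r$. Write $\operatorname{Cov}(X,W)=E[XW]-EX\,EW$. Ibragimov's covariance inequalities ([IL, §17.2], [Bi, §20]), with $\varphi\le\varphi^{1/2}$, give
$$|\operatorname{Cov}(X,W)|\le\rho(r)\min\big\{\|X\|_2\|W\|_2,\ \|X\|_1\|W\|_\infty\big\}.\tag{5}$$
They extend to complex $W$: multiply $W$ by a phase that makes the covariance real, and take its real part.

By (5) and S0–S2,
$$\|Q_0(y+z,y)\|\le e_0\rho(|z|),\qquad\|q_\pm(z)\|\le e_0\rho(|z|).\tag{6}$$
An operator on $\ell^2$ with kernel $K$ is a sum of weighted shifts, so its norm is at most $\sum_z\sup_y\|K(y+z,y)\|$. Thus the kernels $Q_0(x,y)$ and $q_\pm(x-y)$ define bounded operators $Q$ and $Q_\pm$. By S1, (6) and dominated convergence,
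$$\|(Q-Q_\pm)\mathbf 1_{\{\pm y_d>N\}}\|\le\sum_z\sup_{\pm y_d>N}\|Q_0(y+z,y)-q_\pm(z)\|\to0\qquad(N\to\infty).$$
Consequently $\|(Q-Q_\pm)w_t\|_2\to0$ for every wave as in Lemma 3(ii). In words, a wave moving towards $x_d=\pm\infty$ eventually sees only $q_\pm$.

Let $\hat q_j(\theta)$ equal $\hat q_+(\theta)$ where $v_j(\theta)>0$, and $\hat q_-(\theta)$ where $v_j(\theta)<0$. By Lemma 2(i), these two sets cover almost all of the torus. Splitting each $a_j$ between them, we obtain
$$\widehat{Q\Phi_t}=\sum_je^{it\lambda_j}\hat q_ja_j+o(1)\quad\text{in }L^2 .$$

Take a second test function $\Psi'$, with amplitudes $a_k'=P_k^*\hat\Psi'$. By (2), (3) and Parseval's identity,
$$E\big[\langle Y(t),\Psi'\rangle\langle Y(t),\Psi\rangle\big]=\sum_{j,k}\int e^{it(\lambda_j-\lambda_k)}(a_k')^*\hat q_ja_j+o(1).\tag{7}$$
The integrands are in $L^1$, because $\hat q_j$ is bounded. By Lemma 2(ii) only the terms $j=k$ survive, and the limit is
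$$\int(\hat\Psi')^*\Big(\sum_jP_j\hat q_jP_j^*\Big)\hat\Psi .$$

For $j=(\sigma,\epsilon)$ we have
$$P_j\hat q_jP_j^*=\tfrac14\Pi_\sigma(I+i\epsilon C)\big(M+\epsilon\operatorname{sgn}(\partial_d\omega_\sigma)D\big)(I-i\epsilon C^*)\Pi_\sigma .$$
Summing over $\epsilon$ cancels the terms odd in $\epsilon$ and leaves the $\sigma$-th term of (1). So $\sum_jP_j\hat q_jP_j^*=\hat q_\infty$. Taking $\Psi'$ and $\Psi$ supported at $x$ and $y$ gives $Q_t(x,y)\to q_\infty(x-y)$.

For tightness, note that $E\langle Y(t),\Psi\rangle^2\le\|Q\|\,\|\Phi_t\|_2^2$. The bound (3) does not change when $\Psi$ is translated, so $\sup_{t,x}E|Y(x,t)|^2<\infty$. Hence $\sup_tE\|Y(t)\|_\beta^2<\infty$ for $\alpha<\beta<-d/2$. The embedding $\mathcal H_\beta\subset\mathcal H_\alpha$ is compact, so Markov's inequality gives tightness. ∎

## 5. A normal approximation

Let $g(u)=u^2\min(1,|u|)$.

**Lemma 4.** *Let $\xi_x$ be real, centered and $\mathcal F_{\{x\}}$-measurable, with $b_x=\|\xi_x\|_2$ summable. Put $S=\sum_x\xi_x$ and $\gamma=ES^2$. For every integer $m\ge1$,*
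$$\big|Ee^{iS}-e^{-\gamma/2}\big|\le\delta_m\sum_xb_x^2+3(4m+1)^{3d}\sum_xEg(\xi_x),\tag{8}$$
*where*
$$\delta_m=2\sum_{|z|>m}\rho(|z|)+(2m+1)^d\rho(m)\to0\qquad(m\to\infty).$$

*Proof.* Monotonicity gives $m^d\rho(m)\le\mathrm{const}\cdot\sum_{|z|>m/2}\rho(|z|)$, so $\delta_m\to0$.

Let $f(s)=Ee^{isS}$. Since
$$f(1)-e^{-\gamma/2}=\int_0^1e^{\gamma(s^2-1)/2}\big(f'(s)+s\gamma f(s)\big)\,ds,$$
it suffices to bound $|f'+s\gamma f|$ by the right side of (8) for $0\le s\le1$. We have
$$f'+s\gamma f=i\sum_x\Delta_x,\qquad\Delta_x=E[\xi_xe^{isS}]-isE[\xi_xS]\,f .$$

Define the local sums $N_x=\sum_{|y-x|\le m}\xi_y$ and $R_x=\sum_{|y-x|\le2m}\xi_y$. Then $\Delta_x$ is the sum of the following five terms:
$$\begin{aligned}
I_1&=E\big[\xi_xe^{is(S-N_x)}\big],\\
I_2&=-isE[\xi_x(S-N_x)]\,f,\\
I_3&=is\operatorname{Cov}\big(\xi_xN_x,\ e^{is(S-R_x)}\big),\\
I_4&=E\big[\xi_xe^{isS}\big(1-e^{-isN_x}-isN_xe^{-isR_x}\big)\big],\\
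I_5&=isE[\xi_xN_x]\;E\big[e^{isS}(e^{-isR_x}-1)\big].
\end{aligned}$$

*The first three terms are controlled by mixing.* List the sites with $|y-x|>m$ as $y_1,y_2,\dots$, in order of nondecreasing distance from $x$. Let $T_k=\sum_{l\ge k}\xi_{y_l}$. Since $T_1=S-N_x$, $T_k\to0$ in $L^2$, and $E\xi_x=0$,
$$I_1=\sum_k\operatorname{Cov}\big(\xi_x,\ e^{isT_k}-e^{isT_{k+1}}\big).$$
The $k$-th difference has modulus at most $|\xi_{y_k}|$. It depends only on sites at distance at least $|y_k-x|$ from $x$. So (5) gives
$$|I_1|\le\sum_{|z|>m}\rho(|z|)\,b_xb_{x+z}.$$
The same bound for $|I_2|$ follows directly from (5).

The two variables in $I_3$ depend on sets of sites at distance at least $m$ from each other. The $L^1$–$L^\infty$ bound in (5) gives
$$|I_3|\le\rho(m)\sum_{|z|\le m}b_xb_{x+z}.$$
Since $\sum_xb_xb_{x+z}\le\sum_xb_x^2$, these three terms contribute at most $\delta_m\sum_xb_x^2$ after summation over $x$.

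*The last two terms are Taylor remainders.* Let $\kappa=(4m+1)^d$ and $Z_x=\max_{|y-x|\le2m}|\xi_y|$, so that $|N_x|,|R_x|\le\kappa Z_x$. For real $u$,
$$|e^{-iu}-1|\le\min(2,|u|),\qquad|1-e^{-iu}-iu|\le|u|\min(2,|u|).$$
Therefore
$$|I_4|\le E\Big[|\xi_xN_x|\big(\min(2,|N_x|)+\min(2,|R_x|)\big)\Big]\le2\kappa^2Eg(Z_x),$$
$$|I_5|\le\kappa^2\,E[Z_x^2]\;E[\min(1,Z_x)]\le\kappa^2Eg(Z_x).$$
The last step holds because two nondecreasing functions of one random variable have nonnegative covariance.

Finally, $g(Z_x)\le\sum_{|y-x|\le2m}g(\xi_y)$. So these two terms contribute at most $3\kappa^3\sum_xEg(\xi_x)$. ∎

## 6. Proof of part (b)

Apply Lemma 4 to $\xi_x=\Phi_t(x)\cdot Y_0(x)$, so that $S=\langle Y(t),\Psi\rangle$. By (3), $\sum_xb_x^2\le e_0\|\Phi_t\|_2^2$ is bounded in $t$.

To bound the last sum in (8), treat the sites with $|x_d|\le K$ separately. At the other sites, split according to whether $|Y_0(x)|\le K$. This gives
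$$\sum_xEg(\xi_x)\le e_0\sum_{|x_d|\le K}|\Phi_t(x)|^2+\|\Phi_t\|_2^2\big(e_0K\|\Phi_t\|_\infty+\eta(K)\big).$$
Let $t\to\infty$ and then $K\to\infty$. By (3), (4) and UI,
$$\sum_xEg\big(\Phi_t(x)\cdot Y_0(x)\big)\to0.\tag{9}$$

Now let $t\to\infty$ and then $m\to\infty$ in (8). With part (a), we obtain
$$Ee^{i\langle Y(t),\Psi\rangle}\to\exp\Big(-\frac12\sum_{x,y}\Psi(x)^Tq_\infty(x-y)\Psi(y)\Big)$$
for every finitely supported $\Psi$.

By tightness and Prokhorov's theorem, every sequence $t_k\to\infty$ has a subsequence along which $\mu_t$ converges weakly. The last display determines the finite-dimensional distributions of the limit, and hence the limit itself. So $\mu_t\to\mu_\infty$.

The measure $\mu_\infty$ is translation-invariant because it is centered Gaussian with covariance depending only on $x-y$. Also, $\mu_{t+s}$ is the image of $\mu_t$ under the continuous map $e^{s\mathcal A}$. Letting $t\to\infty$ shows that $\mu_\infty$ is invariant under the dynamics. This completes the proof of the theorem. ∎

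## 7. UI cannot be dropped

**Proposition.** *For every crystal satisfying the hypotheses of the theorem, there are initial data satisfying S0–S3 for which $\mu_t$ has no weak limit.*

*Proof.* Fix a finitely supported $\Psi\ne0$. By (2) and Lemma 2(ii), $\|\Phi_t\|_2^2\to\gamma:=\sum_j\|a_j\|_2^2$. This limit is positive, since $\sum_ja_j=\hat\Psi$.

By (4), we can choose inductively times $t_k\to\infty$ and disjoint finite sets $F_k\subset\mathbb Z^d$ such that
$$\sum_{x\notin F_k}|\Phi_{t_k}(x)|^2<1/k .$$
Let $G=\bigcup_kF_{2k}$.

Take all components of all the vectors $Y_0(x)$ to be independent. For $x\in G$, let them be standard normal. For $x\notin G$, put $p_x=2^{-|x|}$, and let them equal $\pm p_x^{-1/2}$ with probability $p_x/2$ each and $0$ otherwise. The covariance is that of white noise, and $\varphi(r)=0$ for $r>0$. So S0–S3 hold.

By the Borel–Cantelli lemma, almost surely only finitely many $x\notin G$ have $Y_0(x)\ne0$. By (4), their contribution to $\langle Y(t),\Psi\rangle$ tends to zero almost surely. Hence
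$$Ee^{i\langle Y(t),\Psi\rangle}=\exp\Big(-\frac12\sum_{x\in G}|\Phi_t(x)|^2\Big)+o(1).$$
This tends to $e^{-\gamma/2}<1$ along $t_{2k}$, and to $1$ along $t_{2k+1}$. ∎

Doubling $Y_0(x)$ for $x_d>0$ gives a counterexample with $q_+\ne q_-$ in the same way.

The proof of (b) used UI only through (9), which is Lindeberg's condition. So (b) holds whenever (9) holds for all $\Psi$. If the sites are independent, (9) is also necessary for the conclusion of (b). This is Feller's converse to Lindeberg's theorem, which applies because the individual variances tend to zero uniformly, by (4).

## 8. The variants stated in [DKM]

The remarks following Theorem A give two variants. The same proof covers both.

**Rosenblatt mixing.** Suppose that $\sup_xE|Y_0(x)|^p<\infty$ for some $p>2$. In place of S3, suppose that the Rosenblatt coefficient $\alpha_R$ satisfies $\int_0^\infty r^{d-1}\alpha_R(r)^{1-2/p}dr<\infty$. The condition stated in [DKM] implies this.

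Davydov's inequality [Da] states that
$$|\operatorname{Cov}(X,W)|\le c\,\alpha_R(r)^{1-1/p_1-1/p_2}\|X\|_{p_1}\|W\|_{p_2}\qquad(1/p_1+1/p_2<1).$$
It gives (5) with $\rho=c\,\alpha_R^{1-2/p}$, and with the exponent pairs $(p,p)$ and $(p/2,\infty)$ in place of $(2,2)$ and $(1,\infty)$. Take $b_x=\|\xi_x\|_p$ and $e_0=\sup_x\|Y_0(x)\|_p^2$. Nothing else changes. UI is automatic here, so this variant holds exactly as printed.

**Condition E5′.** We used E5 only to discard the terms of (7) with $j=(\sigma,\epsilon)$, $k=(\tau,\epsilon')$ and $\sigma\ne\tau$. It is enough to assume instead that $P_k\hat q_\pm P_j^*=0$ on each component of $O$ where such a difference $\lambda_j-\lambda_k$ is constant.

Put $p^{ab}=\Pi_\tau\hat q_\pm^{ab}\Pi_\sigma$, where $\hat q_\pm^{ab}$, $a,b\in\{0,1\}$, are the $n\times n$ blocks of $\hat q_\pm$. Every block of $P_k\hat q_\pm P_j^*$ is a scalar multiple of
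$$(\omega_\tau\omega_\sigma p^{00}+\epsilon\epsilon'p^{11})-i\epsilon\,(\omega_\tau p^{01}-\epsilon\epsilon'\omega_\sigma p^{10}).$$
Condition E5′ of [DKM] says precisely that both brackets vanish in the constant case. So it can replace E5.
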